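\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The time scale of validity for a Rayleigh gas]{The Time Scale of Validity of the Linear Boltzmann Equation for a Heterogeneous Rayleigh Gas}
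\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tagged hard sphere moves on the three-dimensional torus among $N$ background spheres of diameter $\eps=N^{-1/2}$, which collide only with it. Matthies and Stone derived a non-autonomous linear Boltzmann equation from this system on bounded time intervals. We show that, for every continuous background distribution with a Gaussian velocity bound, the equation is valid uniformly on every time interval of length $o(N)$. The background may be heterogeneous and far from equilibrium. For a Lipschitz background and a Gaussian bound on the tagged particle, the $L^1$ error is $O(\eps^\gamma+t/N)$ for every $\gamma<1$. The range $o(N)$ and the term $t/N$ are optimal: the equation fails on intervals of length proportional to $N$ for every continuous, homogeneous, isotropic background of compact support.
\end{abstract}

\maketitle

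\section{Introduction}

Kinetic equations describe a gas of $N$ spheres of diameter $\eps$ in the Boltzmann--Grad limit $N\eps^2=1$, $N\to\infty$. Once such an equation has been derived, one wants to know for how many mean free times it remains accurate at a given $N$. We study this question for a tagged particle in a freely streaming background with density $g_t(x,v)=g_0(x-tv,v)$. The limit is the non-autonomous linear Boltzmann equation
\[ \partial_tf+v\cdot\nabla_xf=Q(f,g_t). \]

Lanford \cite{La} derived the nonlinear Boltzmann equation for short times, see also \cite{GST}. Deng, Hani and Ma \cite{DHM} extended the derivation to the lifespan of a regular solution. For a tagged particle in an interacting gas at equilibrium, the linear equation was obtained on bounded intervals in \cite{BLLS}, and for times growing like a power of $\log\log N$ in \cite{BGS,F1,F2}. These linear results draw their a priori bounds from the invariant Gibbs measure.

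In the ideal Rayleigh gas the background particles do not see each other, and backgrounds out of equilibrium become accessible. Matthies, Stone and Theil \cite{MST} treated homogeneous backgrounds. Matthies and Stone \cite[Theorem 2.4]{MS} treated heterogeneous ones, under moment, $W^{1,1}$ and H\"older assumptions. Both results give $L^1$ convergence on bounded intervals, without a rate. For homogeneous backgrounds, Matthies and Syntaka \cite{MSy} obtained the error $\eps^a$ up to the time $\eps^{(52a-11)/103}$ for $0<a<11/52$. All these times lie below $N^{11/206}$. The three papers work with collision trees in which no background particle is met twice. On the torus one expects about $t^2/N$ repeated collisions up to time $t$, so such trees should cease to be typical at $t\approx\sqrt N$.

For the random Lorentz gas in $\R^3$, where the scatterers are fixed, Lutsko and T\'oth \cite{LT} coupled the mechanical and the Markovian trajectory exactly up to times $o(\eps^{-1})$. They also proved an invariance principle up to times $o(\eps^{-2}|\log\eps|^{-2})$. A tagged particle in mean field interaction with a free gas is studied in \cite{BL}.

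Our main result, Theorem \ref{thm-main}, extends the convergence in \cite{MS} to all times $o(N)$ and gives a rate, for backgrounds with a Gaussian bound. Theorem \ref{thm-sharp} shows that this range cannot be enlarged. By a time of order $N$ the tagged particle has changed the velocities of a positive fraction of the background, and this change acts back on it. The main new ingredient is an $L^\infty$ bound on correlation functions which holds out of equilibrium up to a small multiple of $N$ (Theorem \ref{thm-emp}).

\section{Model and Main Result}

Let $U=\R^3/\mathbb Z^3$, with distance $|x-y|$, and write $\br v=1+|v|$. Let $N\eps^2=1$. The tagged particle has state $z(t)=(x(t),v(t))$ and background particle $j$ has state $\zeta_j(t)=(x_j(t),w_j(t))$. The initial states are independent, with densities $f_0$ and $g_0$ respectively. All particles move freely, except when $x_j=x+\eps\nu$ with $\nu\in\Sp$. The velocities $v$ and $w=w_j$ are then replaced by
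\begin{equation}\label{eq-coll}
v'=v-((v-w)\cdot\nu)\nu,\qquad w'=w+((v-w)\cdot\nu)\nu .
\end{equation}
Paths are taken right-continuous. As in \cite{MS}, an initial overlap is not a collision; overlaps have probability $O(\eps)$ for all data below. Almost surely, every bounded interval contains only finitely many collisions, and these are binary and non-grazing, see \cite[Proposition 2.1]{MS} and \cite[Proposition 4.1.1]{GST}. We denote the density of $z(t)$ by $\hat f^N_t$.

The limit equation is
\begin{equation}\label{eq-lb}
\partial_tf_t+v\cdot\nabla_xf_t=\int_{\Sp}\int_{\R^3}\big(f_t(x,v')g_t(x,w')-f_t(x,v)g_t(x,w)\big)[(v-w)\cdot\nu]_+\dd w\dd\nu .
\end{equation}
By $f_t$ we mean the solution with datum $f_0$ given by the Duhamel series in the gain term. This is the solution used in \cite{MS}.

\begin{deff}
A probability density on $U\times\R^3$ is Gaussian bounded if it is at most $Ae^{-3\beta|v|^2}$ for some $A,\beta>0$. The background $g_0$ is admissible if it is continuous and Gaussian bounded. We then put
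\[ \omega(r):=\int_{\R^3}\sup_{|x-y|\le r}|g_0(x,w)-g_0(y,w)|\,\br w\dd w , \]
which tends to zero with $r$.
\end{deff}

\begin{thm}\label{thm-main}
Let $g_0$ be admissible. If $f_0$ is any probability density and $T_N=o(N)$, then
\begin{equation}\label{eq-main}
\lim_{N\to\infty}\ \sup_{0\le t\le T_N}\|\hat f^N_t-f_t\|_{L^1}=0 .
\end{equation}
If $f_0$ is Gaussian bounded and $0<\gamma<1$, there is $C=C(f_0,g_0,\gamma)$ such that for all large $N$ and all $t\ge0$
\begin{equation}\label{eq-rate}
\|\hat f^N_t-f_t\|_{L^1}\le C\Big(\eps^\gamma+\omega(\eps)+\frac tN\Big).
\end{equation}
\end{thm}

\begin{thm}\label{thm-sharp}
Let $g_0$ be a continuous, compactly supported probability density depending only on $|v|$, and let $f_0$ be Gaussian bounded. There are $c,s_0>0$ such that
\[ \liminf_{N\to\infty}\ \sup_{0\le t\le sN}\|\hat f^N_t-f_t\|_{L^1}\ge cs\qquad\text{for all }0<s\le s_0. \]
For these data, \eqref{eq-main} therefore holds if and only if $T_N=o(N)$.
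\end{thm}

Admissibility is needed only for long times. The following elementary complement covers all the data of \cite{MS}.

\begin{prop}\label{prop-bounded}
For bounded $T_N$, \eqref{eq-main} holds for all probability densities $f_0,g_0$ such that $\bar g(w):=\esssup_xg_0(x,w)$ satisfies $\int\bar g(w)\br w\dd w<\infty$.
\end{prop}

\subsection{Remarks}
\begin{enumerate}
\item If $g_0$ is uniformly H\"older continuous in $x$ with exponent $\gamma_0\le1$, as in \cite{MS}, then $\omega(\eps)\le C\eps^{\gamma_0}|\log\eps|^2$. The error is then $O(\eps^\gamma+t/N)$ for all $\gamma<\gamma_0$.
\item No lower bound on $g_0$ is assumed, so the background may contain vacuum.
\item We do not know whether polynomial velocity decay suffices in Theorem \ref{thm-main}. We also do not derive an effective equation for times of order $N$.
\end{enumerate}

\subsection{Method of Proof}
Equation \eqref{eq-lb} forgets its past exponentially fast (Section \ref{sec-id}). It is therefore enough to show that repeated collisions occur at a small \emph{rate}, even if their total number is large. The difficulty is that the particles already met are correlated with the tagged particle, and could conceivably gather around it.

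In Section \ref{sec-emp} we exclude this by tracing collisions backwards, in the spirit of Lanford's pseudo-trajectories \cite{La} and of backward clusters \cite{PS}. The full backward cluster of the tagged particle has size of order $t$, which is too large. We cut the tagged trajectory wherever it has two suitable consecutive collisions with new particles, since it has a bounded density after them. What remains consists of short episodes joined by background particles. Each additional episode costs a factor of order $t/N$. Section \ref{sec-conv} deduces Theorem \ref{thm-main}. In Section \ref{sec-sharp} we compute the first order effect of the repeated collisions and prove Theorem \ref{thm-sharp}. Section \ref{sec-aux} contains two geometric lemmas and the proof of Proposition \ref{prop-bounded}.

\subsection{Cluster Set Up}
Throughout, $\eps$ is small and
\[ \ell:=|\log\eps|,\qquad\tau_0:=\eps^{0.99},\qquad\delta:=\eps^{0.98},\qquad\text{so that }\eps+2\ell\tau_0<\delta . \]
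A particle is \emph{near} the tagged particle if their distance is at most $\delta$. They have a \emph{slow encounter} if, in addition, their relative speed is at most $\eps^{0.4}$.

Number the collisions $1,2,\dots$. Let $t_i$ be their times, $t_0=0$ and $v_i=v(t_i)$. A collision is \emph{fresh} if it is the first one of its background particle, and \emph{repeated} otherwise. For a repeated collision $i$, let $i^*$ be the preceding collision of the same particle. A particle is \emph{old} from its first collision onwards. Given a parameter $R\ge1$, the pair $(i-1,i)$ is \emph{regular} if both collisions are fresh and
\begin{equation}\label{eq-reg}
|v_j|\le R,\quad|v_j-v_{j-1}|\ge\frac1R\quad(j=i-1,i),\qquad\frac1{2R^2}\le t_i-t_{i-1}\le R .
\end{equation}

\begin{deff}\label{def-anc}
The ancestry $\cA(i)$ is the smallest set of collisions which contains $i$ and obeys two rules:
\begin{enumerate}
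\item[(A1)] if it contains a repeated collision $j$, it contains $j^*$;
\item[(A2)] if it contains $j\ge2$, it contains $j-1$, unless $(j-2,j-1)$ is a regular pair.
\end{enumerate}
A block of a set of collisions is a maximal subset of consecutive integers. The size $\|\cdot\|$ of the set is the number of its blocks plus the number of background particles involved in it.
\end{deff}

Size is subadditive under unions. Hence, omitting undefined terms,
\begin{equation}\label{eq-subadd}
\|\cA(i)\|\le2+\|\cA(i-1)\|+\|\cA(i^*)\| .
\end{equation}

\section{The Idealised Distribution}\label{sec-id}

The idealised process moves freely and jumps from $v$ to $v'$ at the rate $g_t(x,w)[(v-w)\cdot\nu]_+\dd w\dd\nu$. It does not explode if $g_0\le\bar g$ with $\int\bar g\br w\dd w<\infty$. Indeed, jumps with $|w|>|v|$ occur at a bounded rate, and since $|v'|\le|v|+|w|$ the other jumps give $\br v$ a drift of at most $C\br v$. Sorting paths by their number of jumps produces the Duhamel series, so the process has density $f_t$.

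Let $P_{r,t}$ be its transition operators on bounded functions. From now on $g_0$ is admissible. This section proves the following loss of memory, where $\osc=\sup-\inf$.

\begin{prop}\label{prop-mix}
There are $C,c>0$ such that $\osc P_{r,t}\varphi\le Ce^{-c(t-r)}\osc\varphi$ for $0\le r\le t$.
\end{prop}

Write $w=p\nu+\xi$ with $\xi\perp\nu$. By \eqref{eq-coll}, a collision exchanges the normal components of the velocities. In particular \emph{$v'$ does not depend on $\xi$}, a fact we use repeatedly. Put
\[ \cR_t(x,\nu,p):=\int_{\nu^\perp}g_t(x,p\nu+\xi)\dd\xi\le Ce^{-3\beta p^2}. \]
The jump rate is $\cR_t\,[v\cdot\nu-p]_+\dd\nu\dd p$. Since $\mathrm dv'=|v-v'|^2\dd\nu\dd p$, its density in $v'$ is Carleman's kernel \cite{Ca}
\begin{equation}\label{eq-carleman}
\Gamma_t(x,v,v')=\frac{\cR_t(x,\nu,v'\cdot\nu)}{|v-v'|},\qquad\nu=\frac{v-v'}{|v-v'|}.
\end{equation}
Define $\cR_\infty$ and $\Gamma_\infty$ in the same way from $g_\infty(w):=\int_Ug_0(x,w)\dd x$.

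\begin{lem}\label{lem-phase}
As $t\to\infty$, $\iint\sup_x|\cR_t-\cR_\infty|\br p\dd p\dd\nu\to0$. Consequently there are $T_0,\lambda>0$ such that for $t\ge T_0$ and all $x,v$
\[ \int g_t(x,w)\dd w\ge\frac12,\qquad\iint\inf_y\cR_t(y,\nu,p)\,[v\cdot\nu-p]_+\dd p\dd\nu\ge8\lambda\br v . \]
\end{lem}
\begin{proof}
The Fej\'er means of $g_0$ in $x$ converge in the norm $\int\sup_x|\cdot|\br w\dd w$, by dominated convergence. So it suffices to treat one mode $e^{2\pi\mathrm i\,l\cdot x}h(w)$, with $l\ne0$ and $|h|\le Ae^{-3\beta|w|^2}$. Its contribution to $\cR_t$ has modulus $|\int_{\nu^\perp}e^{-2\pi\mathrm i\,t\,l\cdot\xi}h(p\nu+\xi)\dd\xi|$. This tends to zero unless $\nu$ is parallel to $l$, and dominated convergence gives the first claim. The others follow from $\int g_\infty=1$ and $\int g_\infty(w)|v-w|\dd w\ge c\br v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mix}]
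Each power $\br v^j$ has drift at most $C_j\br v^j$, so all moments stay finite. For $t\ge T_0$ the drift of $|v|^2$ is
\[ \iint g_t\big((w\cdot\nu)^2-(v\cdot\nu)^2\big)[(v-w)\cdot\nu]_+\dd w\dd\nu\le C\br v^2-\frac12\int[v\cdot\nu]_+^3\dd\nu\le C-c|v|^3 . \]
Thus $y=\E|v|^2$ satisfies $y'\le C-cy^{3/2}$. One time unit after any start at $r\ge T_0$, the velocity therefore lies in a fixed ball with probability at least $1/2$.

Now start at a time $r$ with a velocity in that ball. Choose a ball $\mathcal B$ such that $g_\infty$ is bounded below on the concentric ball of twice the radius. Then $\Gamma_\infty(v,v')\ge c/|v-v'|$ for $v'\in\mathcal B$. Choose $L$ such that $(L-2)\mathcal B$ covers $U$. Consider the paths on $[r,r+L]$ with exactly two jumps, one in the first and one in the last time unit, both into $\mathcal B$. Bound their survival factor below by $e^{-CL}$.

If $\Gamma_t$ is replaced by $\Gamma_\infty$, the resulting measure of the endpoint dominates $c\one_{\mathcal B}(v)\dd x\dd v$, because the middle flight spreads the position over $U$. By Lemma \ref{lem-phase} the replacement costs $o(1)$ in total variation as $r\to\infty$, uniformly in the starting point. Hence $\osc P_{r-1,r+L}\varphi\le(1-c)\osc\varphi$ for all large $r$. No $P_{r,t}$ increases the oscillation, so iteration finishes the proof.
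\end{proof}

\section{The Empirical Distribution}\label{sec-emp}

In this section $f_0,g_0\le Ae^{-3\beta|v|^2}$. We reveal the background as it is met, as in \cite{MS,LT}. Let $\cF_t$ be generated by $z(0)$ and by the labels and initial states of the $N_t$ particles which have come within distance $\eps$ of the tagged particle by time $t$. Put
\[ W_t:=\{(y,w):|y+rw-x(r)|\le\eps\text{ for some }r\in[0,t]\},\quad\kappa_t:=\int_{W_t}g_0,\quad\alpha_t:=\frac{N-N_t}{N(1-\kappa_t)}. \]

\begin{deff}\label{def-sigma}
Given $\rho>0$, let $\sigma$ be the first time $t$ at which one of the following fails.
\begin{enumerate}
\item[(a)] There is no initial overlap. On $[0,t]$ the tagged particle and all particles old at time $t$ have speeds less than $\ell$.
\item[(b)] $|\alpha_t-1|<\eps^{1/2}$ and $\eps^2\int_0^t\br{v(r)}\dd r<\rho$.
\item[(c)] The times in $[0,t]$ of a slow encounter with some particle old at time $t$ have measure less than $\eps^{0.1}$.
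\item[(d)] $\|\cA(i)\|<\ell^2$ whenever $t_i\le t$.
\end{enumerate}
\end{deff}

This is an $(\cF_t)$-stopping time. For a configuration $Z=(z,\zeta_1,\dots,\zeta_k)$ let $M(Z):=\exp(-\beta|v|^2-\beta\sum_j|w_j|^2)$. On configurations with $x_1=x+\eps\nu$ we use the outgoing flux measure
\[ \mathrm d\Sigma:=[(w_1-v)\cdot\nu]_+\dd z\dd\nu\dd w_1\dd\zeta_2\cdots\mathrm d\zeta_k. \]

\begin{thm}\label{thm-emp}
Let $0<\gamma<1$. There are $R,\rho_0,\theta_0,C$ such that the following hold for small $\eps$, all $\rho\le\rho_0$ and all $t\le\theta_0N$.
\begin{enumerate}
\item[(i)] The law of $z(t)$ restricted to $\{\sigma>t\}$ has density at most $CM$. On this event, the expected number of old particles with $(z(t),\zeta_j(t))\in\mathrm dZ$ is at most $CNM\dd Z$.
\item[(ii)] The expected number of collisions before $\sigma$ with time in $\mathrm dt$ and outgoing data in $\mathrm d\Sigma$ is at most $CM\dd t\dd\Sigma$.
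\item[(iii)] The expected number of repeated collisions before $\sigma$ with time in $\mathrm dt$ is at most $C(\eps^\gamma+t/N)\dd t$.
\item[(iv)] $\PP(\sigma\le t)\le C\big(\eps+\eps^{0.04}t/N+(t/(\rho N))^6\big)$.
\end{enumerate}
\end{thm}

The proof takes up this section. We describe the fresh collisions, bound the law of a backward cluster by an explicit measure, and then sum that measure. Constants $C$ are independent of $R$ up to and including Lemma \ref{lem-geom}, and they never depend on $\rho$.

\subsection{Fresh Collisions}
Given one free trajectory with velocity $v$, a second one which hits it is parametrised by the time, the normal and its own velocity. The Jacobian is
\begin{equation}\label{eq-flux}
\mathrm dy\dd w=\eps^2|(v-w)\cdot\nu|\dd t\dd\nu\dd w .
\end{equation}
Let $\chi_t(\nu,w)=1$ if the line with velocity $w$ through $x(t)+\eps\nu$ at time $t$ stays at distance greater than $\eps$ from $x(r)$ for all $r\in[0,t)$. Otherwise $\chi_t=0$, and the line is \emph{shadowed}.

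\begin{lem}\label{lem-int}
In the absence of initial overlap, the fresh collisions, marked by $\nu$ and the incoming velocity $w$, form a point process with $(\cF_t)$-intensity
\begin{equation}\label{eq-int}
\alpha_{t-}\,\chi_t(\nu,w)\,g_t(x(t)+\eps\nu,w)\,[(v(t-)-w)\cdot\nu]_+\dd t\dd\nu\dd w .
\end{equation}
For $t\le\sigma$ we have $\kappa_t\le C(\rho+\eps^3)$. If $\rho_0$ is small, then $\E[\one_{\sigma>0}\sup_{t\le\sigma}|\alpha_t-1|^2]\le C\eps^2$.
\end{lem}
\begin{proof}
Fix $z(0)$, a set of labels and their initial states, and run the dynamics with these particles alone. They are the particles met up to time $t$ in the full system exactly when they are all met in the reduced system and all others start outside the set $W_t$ of the reduced system. Thus, given $\cF_t$, the other particles are independent with density $g_0\one_{W_t^c}/(1-\kappa_t)$. The motion is determined until the next fresh collision. Parametrising the first entrance into $W_t$ by \eqref{eq-flux} gives \eqref{eq-int}, and also $\kappa_t\le C\eps^3+C\eps^2\int_0^t\br v$.

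The compensator of $N_t$ is $\int N\alpha_{t-}\dd\kappa_t$, and $\mathrm d\alpha_t=-(\mathrm dN_t-N\alpha_{t-}\dd\kappa_t)/(N(1-\kappa_t))$. For small $\rho_0$, the stopped process $\alpha_{t\wedge\sigma}$ is therefore a martingale of finite variation with at most $N$ jumps, each of size at most $2/N$. It starts at $1+O(\eps^3)$, and Doob's inequality applies.
\end{proof}

We use the compensation formula and the product form of the likelihood of a marked point process, see \cite{Br}. Let $\hat\Lambda_t$ be the total rate in \eqref{eq-int}. Let $\tau_*(t)$ be the time since the last collision, infinite if there has been none. Put
\[ \Xi_t:=\eps^2\int_0^t\br{v(r)}\dd r+\eps\ell^2+\min\{1,\eps\ell/\tau_*(t)\}. \]
The function $\cN\ge1$ on $\Sp$ is defined in Lemma \ref{lem-plane} and satisfies $\int\cN\dd\nu\le C$.

\begin{lem}\label{lem-shadow}
For $t<\sigma$ and $p<v(t)\cdot\nu$,
\begin{equation}\label{eq-shadow}
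\int_{\nu^\perp}(1-\chi_t(\nu,p\nu+\xi))\,g_t(x(t)+\eps\nu,p\nu+\xi)\dd\xi\le C\cN(\nu)\,\Xi_t\,e^{-\beta p^2}.
\end{equation}
So shadowing removes a total rate of at most $C\br{v(t)}\Xi_t$. If $\rho_0$ is small, then $\hat\Lambda_t\ge2\lambda\br{v(t)}$ whenever $T_0\le t<\sigma$ and $\tau_*(t)\ge\tau_0$.
\end{lem}
\begin{proof}
Shadowing means that $|y(\tau)-\tau w|\le\eps$ for some $\tau\in(0,t]$, where $y(\tau)=x(t)+\eps\nu-x(t-\tau)$. If $|w|\le L$ with $L\ge1$, this requires $\tau\ge\min\{\tau_*(t),1/(4L\ell)\}$, since two separating free spheres must go round the torus to meet again. By Lemma \ref{lem-plane}, the shadowed $w$ in the plane $w\cdot\nu=p$ with $|w|\le L$ have area at most $CL^4\cN(\nu)\Xi_t$. Multiply by $Ae^{-3\beta(L-1)^2}$ and sum over the integers $L\ge\max\{1,|p|\}$. The last claim follows from Lemma \ref{lem-phase}, as $\Xi_t\le\rho+o(1)$ at those times.
\end{proof}

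We fix $\rho_0$ accordingly. The next lemma allows us to cut the trajectory at regular pairs.

\begin{lem}\label{lem-regen}
There is $K=K(R)\ge A$ such that for every stopping time $b$ and every $\psi\ge0$
\[ \E\Big[\sum_i\psi(t_i,z(t_i))\,\Big|\,\cF_b\Big]\le K\int_b^\infty\!\!\int\psi(a,z)e^{-3\beta|v|^2}\dd z\dd a , \]
where the sum runs over the regular pairs $(i-1,i)$ with $b<t_{i-1}<t_i<\sigma$.
\end{lem}
\begin{proof}
As in \eqref{eq-carleman}, fresh jumps of size at least $1/R$ occur before $\sigma$ at a rate with density at most $CR$. Two applications of the compensation formula bound the left side by
\[ (CR)^2\,\E\Big[\int_b^\infty\!\!\int_{1/(2R^2)}^R\iint_{|v'|,|v''|\le R}\psi(r+\tau,x(r)+\tau v',v'')\dd v''\dd v'\dd\tau\dd r\,\Big|\,\cF_b\Big]. \]
The image of $\one_{|v'|\le R}\dd v'$ under $v'\mapsto x(r)+\tau v'\in U$ has a density bounded in terms of $R$.
\end{proof}

\subsection{Backward Clusters}
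Fix $t<\sigma$ and an ordered set of $k\le2$ old particles, the \emph{root particles}. We also allow $t$ to be a collision time, with the colliding particle as the first root particle. We then speak of a \emph{collision root}. Let $Z$ be the configuration of the tagged and the root particles at time $t$.

The \emph{seeds} are the last collision up to time $t$ and the last collision up to time $t$ of each root particle. Let $\cC$ be the union of their ancestries. The \emph{cluster} $\bar\cC$ is obtained by adding every $i\notin\cC$ with $i-1,i+1\in\cC$. Such an $i$ is fresh by (A2), and its particle is new to $\cC$ by (A1). Adding it gains one particle and loses one block. Thus $\|\bar\cC\|=\|\cC\|<3\ell^2$, and $\bar\cC$ obeys (A1). Moreover, every block of $\bar\cC$ which does not start at collision $1$ is directly preceded by a regular pair lying outside $\bar\cC$.

A block $\{i,\dots,i'\}$ defines the \emph{episode} $(t_{i-1},t_{i'}]$. The latest episode is prolonged to $t$, and is $(0,t]$ if there has been no collision. We regard the tagged particle in different episodes as different spheres, called \emph{copies}. Apart from a collision root, there are three kinds of collisions in $\bar\cC$.
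\begin{itemize}
\item A \emph{creation} is the last collision in $\bar\cC$ of a non-root particle. The particle is \emph{present} at all earlier times. Root particles are always present.
\item A \emph{trigger} is the last collision of an episode other than the latest. It is a seed or is produced by (A1), so its particle is present.
\item All others are \emph{recollisions}.
\end{itemize}
Let there be $n$ creations and $q$ triggers, and put $m=n+q$. The creations cut the $q+1$ episodes into $m+1$ intervals, called \emph{waits}. A creation is \emph{single} if its particle has no other collision in $\bar\cC$.

The \emph{history} consists of the paths of the copies and of the present particles. By (A1), $\bar\cC$ contains every collision of a present particle. So the history can be rebuilt backwards from $(t,Z)$ as follows. During a wait of given length, run the backward dynamics of the copy and the present particles. At its end, either create a particle with given normal and outgoing velocity, or end the episode. In the second case let the particles fly freely back to a given trigger time, and attach a new copy to a given present particle, with given normal and outgoing velocity. Alternatively, stop. The words \emph{next}, \emph{following} and \emph{final} refer to this backward order from now on, and creations are numbered in this order.

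A history built in this way is \emph{admissible} if:
\begin{enumerate}
\item[(H1)] its episodes are disjoint and lie in $[0,t]$, it has finitely many collisions, which are non-grazing and occur at distinct times, and no copy overlaps a present particle;
\item[(H2)] all speeds are less than $\ell$, $m+k<3\ell^2$, and slow encounters of copies with present particles take a total time of at most $\eps^{0.1}$;
\item[(H3)] two consecutive collisions of one episode which are both single creations do not satisfy \eqref{eq-reg}, unless one of them is the first creation.
\end{enumerate}
The history of a cluster is admissible, and only (H3) needs an argument. Single creations are fresh. Suppose that two of them form a regular pair $(i-1,i)$, and that $i$ is not the last collision up to time $t$. Then $i$ is not a seed and is produced by neither (A1) nor (A2), so $i\notin\cC$. It follows in the same way that $i-1\notin\cC$. But then neither belongs to $\bar\cC$.

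Let $\cE$ be the sum of the squared speeds of all copies and particles before any of their collisions in the history. By conservation of energy, $\cE$ is also the sum of their squared speeds after all these collisions. For a wait let $\vartheta$ be the integral over it of $\br v$, where $v$ is the velocity of the copy. Let $\vartheta_{\rm tot}$ be the sum over all waits, and let $D\le\vartheta_{\rm tot}$ be the total length of the episodes. On admissible histories define
\begin{equation}\label{eq-W}
\mathrm d\cW_{t,Z}:=(2A)^n(K\eps^2)^q\,e^{-\beta\cE-\lambda\vartheta_{\rm tot}}\prod_{\rm waits}\mathrm d\tau\prod_{\rm triggers}\mathrm db\prod_{\substack{\rm creations,\\ \rm triggers}}e^{-\beta|u|^2}[(w-v)\cdot\nu]_+\dd\nu\dd u ,
\end{equation}
summed over the discrete choices. Here $\tau$ is the length of a wait and $b$ is the time of a trigger. Further, $v$ and $w$ are the outgoing velocities of the copy and the particle, and $u\in\{v,w\}$ is that of the new sphere. For the final wait, $\mathrm d\tau$ includes a unit mass at the length which reaches time $0$.

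\begin{prop}\label{prop-dom}
For fixed $t$, the expected number of choices of root particles with $\sigma>t$, configuration in $\mathrm dZ$ and history in $\mathrm d\Phi$ is at most
\[ CKN^kM(Z)\dd Z\ \cW_{t,Z}(\mathrm d\Phi). \]
For collision roots the same holds with $N^{k-1}\dd t\dd\Sigma$ in place of $N^k\dd Z$.
\end{prop}
\begin{proof}
\emph{Step 1: forward bound.} Number the root particles first and the others in the order of creation. The \emph{diagram} of a history is its ordered list of collisions, each with its episode and particle. The \emph{forward data} are the starting time $a$ and starting state $z$ of each copy, and the time, normal and incoming velocity at the earliest collision of each particle. These earliest collisions are exactly the fresh collisions within the episodes. The diagram and the forward data determine an admissible history, because each remaining collision occurs at the first subsequent contact of the two spheres named in the diagram.

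Fix a diagram and sum over the indices at which the blocks begin. These indices identify the root particles, so no further sum over labels occurs. We condition successively, from the latest episode to the earliest. By Lemma \ref{lem-int}, each fresh collision within an episode contributes at most
\[ 2Ae^{-3\beta|w|^2}[(v-w)\cdot\nu]_+\dd r\dd\nu\dd w, \]
with incoming $v,w$. The absence of other fresh collisions in the episode contributes $\exp(-\int\hat\Lambda)$, which Step 2 bounds in terms of the history alone. The start of an episode contributes at most $Ke^{-3\beta|v|^2}\dd z\dd a$. This is Lemma \ref{lem-regen}, applied at the end of the episode before it, or at time $0$ if there is none. An episode starting at $a=0$ contributes $f_0\dd z\le Ke^{-3\beta|v|^2}\dd z$. The Gaussian factors multiply to $e^{-3\beta\cE}$.

\emph{Step 2: survival factor.} Suppose that $r$ lies in a wait and $\tau_*(r)<\tau_0$. Then either $r$ is within $\tau_0$ of the earlier end of the wait, or a recollision took place within that time, and its particle is still near the copy. By (H2) and Lemma \ref{lem-virial}, these $r$ have total measure at most $3\eps^{0.1}(m+1+D)$. Their contribution to $2\lambda\vartheta_{\rm tot}$ is at most $1+\lambda D$. The times $r\le T_0$ contribute at most $2\lambda T_0(1+\sqrt\cE)\le C+\beta\cE$. By Lemma \ref{lem-shadow}, the product of the survival factors is at most $Ce^{\beta\cE-\lambda\vartheta_{\rm tot}}$.

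\emph{Step 3: change of variables.} Fix the diagram and the starting times. Prolong all spheres by free flight in both directions, and ignore contacts not listed in the diagram. By (H1), a small change of the states of all spheres at time $0$ gives a nearby history with the same diagram. The map to their states after all collisions is locally a composition of free flights and two-body hard-sphere flows. It therefore preserves Lebesgue measure, which we call $\mu$.

Apply \eqref{eq-flux} to the particles in the order of their earliest collisions. This triangular change of variables gives
\[ \mathrm d\mu=\eps^{2(n+k)}\prod_{\rm copies}\mathrm dz\prod_{\rm particles}[(v-w)\cdot\nu]_+\dd r\dd\nu\dd w . \]
Apply it instead to the new spheres in the order of the backward construction. This gives
\[ \mathrm d\mu=\eps^{2(n+q)}\dd Z\prod_{\rm creations,\ triggers}[(w-v)\cdot\nu]_+\dd r\dd\nu\dd u , \]
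with $\eps^2\dd t\dd\Sigma$ in place of $\mathrm dZ$ for a collision root. Both parametrisations are injective on admissible histories, and the backward parameters determine the diagram. Passing from forward to backward variables thus produces the factor $N^k\eps^{2q}$. Creation and starting times are exchanged for the lengths of the waits with Jacobian one. Finally $e^{-2\beta\cE}=e^{-\beta\cE}M(Z)\prod e^{-\beta|u|^2}$, which gives \eqref{eq-W}.
\end{proof}

\subsection{Summing over Histories}
Let $\cW^{m,q}$ be the restriction of $\cW_{t,Z}$ to given values of $m$ and $q$. All bounds below are uniform in $Z$. We show that (H3) forces a large history to contain many unlikely features.

A creation is \emph{irregular} if $(w-v)\cdot\nu<1/R$, or if $|v|>R$ and $|v\cdot\nu|\le\sqrt R$. A wait other than the final one is \emph{irregular} if $\vartheta\notin[1/R,R]$. Let $n_1$ be the number of irregular creations and waits.

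\begin{lem}\label{lem-basic}
There is $C_1$ such that for all $E_0,D_0,r\ge0$
\[ \cW^{m,q}(\cE\ge E_0,\ D\ge D_0,\ n_1\ge r)\le C_1^{m+1}(Kt/N)^q\,e^{-\beta E_0/2-\lambda D_0/2}R^{-r/2}. \]
\end{lem}
\begin{proof}
Half of the exponent $\beta\cE+\lambda\vartheta_{\rm tot}$ gives the exponential factor. At a trigger let $S$ be the sum of $\br{w_j}$ over the present particles. Then $S\le2m+4+\cE$, and so
\[ e^{-\beta\cE/2}\le C^{m+1}q!\prod_{\rm triggers}S^{-1}. \]
Fix the trigger times, the order of creations and triggers, and a choice of $\lceil r\rceil$ irregular steps. Integrate the other parameters in the reverse order of the construction.

A trigger, summed over its particle, contributes at most $CS$, which cancels $S^{-1}$. A creation contributes at most $C\br v$, and at most $CR^{-1/2}\br v$ if it is irregular. The wait leading to it absorbs the factor $\br v$, because $\br v\dd\tau=\mathrm d\vartheta$. Every wait then contributes at most $1+\int_0^\infty e^{-\lambda\vartheta/2}\dd\vartheta$, and at most $C/R$ if it is irregular. The ordered trigger times have volume at most $t^q/q!$, and there are at most $8^{m+1}$ of the discrete choices fixed above.
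\end{proof}

There are three geometric defects. A creation is
\begin{itemize}
\item \emph{crowded} if another present particle is near the copy at that moment;
\item \emph{interrupted} if it is not crowded, the following wait contains a recollision, and the first of these is not with the created particle;
\item \emph{returning} if the next collision of the created particle is a recollision, at a time lag of at least $\tau_0$.
\end{itemize}
Let $n_2$ be the number of creations with one of these defects.

\begin{lem}\label{lem-geom}
$\cW^{m,q}(D\le\ell^3,\ n_2\ge r)\le\ell^{C(m+1)}(Kt/N)^q\,\eps^{r/1200}$.
\end{lem}
\begin{proof}
Fix all discrete choices, of which there are at most $\ell^{C(m+1)}$. On $\{D\le\ell^3\}$, the measure $\cW^{m,q}$ is at most $\ell^{C(m+1)}(Kt/N)^q$ times a product probability. Under this probability the waits are uniform on $[0,\ell^3]$, the trigger times are uniform on $[0,t]$, the normals are uniform and the velocities are Gaussian. It suffices to show that $j$ prescribed creations of an admissible history all have one prescribed defect with probability at most $\eps^{j/400}$. We then take $j=\lceil r/3\rceil$.

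\emph{Crowded creations.} Condition on everything constructed before the wait that leads to the creation. Follow the backward dynamics for as long as (H1) and (H2) allow. By Lemma \ref{lem-virial}, the wait ends at a moment with a near particle with probability at most $4\eps^{0.1}$. These conditional bounds multiply.

\emph{Interrupted creations.} Condition also on that wait. The incoming velocity of the copy is $v'=v+((w-v)\cdot\nu)\nu$, and it has density at most $C|v'-v|^{-2}$. Since the creation is not crowded, the copy must hit one of at most $3\ell^2$ given free trajectories at a lag in $[\tau_0,\ell^3]$. Apply Lemma \ref{lem-plane} on parallel planes, with a normal for which $\cN\le C$. It confines $v'$ to a set of volume at most $\ell^C\eps^{0.01}$. Such a set has probability at most $C(\ell^C\eps^{0.01})^{1/3}$. These bounds multiply as well.

\emph{Returning creations.} Fix the order in which the $j$ particles return, at the cost $j!\le\ell^{Cj}$. Let $\xi_1,\dots,\xi_j$ be their tangential velocities in this order, and condition on all other parameters. A tangential velocity has no effect on any other sphere before the next collision of its particle.

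Consider the construction in which the particles $i,\dots,j$ of this list are deleted immediately after their creation. Stop it when it becomes undefined, when a speed reaches $\ell$, or when its episodes reach total length $\ell^3$. It depends only on $\xi_1,\dots,\xi_{i-1}$. On the event in question, its copies agree with the true ones until particle $i$ returns. So the line of particle $i$ hits one of $q+1$ curves which do not depend on $\xi_i,\dots,\xi_j$, at a lag of at least $\tau_0$. By Lemma \ref{lem-plane}, this confines $\xi_i$ to a set of probability at most $\ell^C\cN(\nu_i)\eps^{0.01}$. Integrate over $\xi_j,\dots,\xi_1$ and then over the normals.
\end{proof}

\begin{prop}\label{prop-tail}
For every $B\ge2$ there are $R,\theta_0,C$ such that for small $\eps$ and $t\le\theta_0N$, the total mass of $\cW^{m,q}$ is at most $CB^{-m}(t/(\theta_0N))^q$.
\end{prop}
\begin{proof}
Call a creation \emph{energetic} if it is single and $|v\cdot\nu|>\sqrt R$. The initial velocity of its particle has normal component $v\cdot\nu$, so there are at most $\cE/R$ energetic creations. At most $q$ creations are \emph{triggered}, meaning that the next collision of their particle is a trigger. Call one of the creations $2,\dots,n-1$ \emph{good} if it is not irregular, energetic or triggered, has no geometric defect, and is not followed by an irregular wait.

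The wait following a good creation contains no recollision. Indeed, the first one would be with the created particle, at a lag of at least $1/(4\ell)$, and the creation would be returning. This wait has length at least $1/(2\ell R)>\tau_0$. Being neither returning nor triggered, a good creation is therefore single. Hence $|v\cdot\nu|\le\sqrt R$, and so $|v|\le R$. It follows that two successive good creations in one episode satisfy \eqref{eq-reg}, which (H3) forbids.

Split the creations $2,\dots,n-1$ into at least $(n-3)/2$ disjoint successive pairs. At most $q$ pairs are divided between episodes, and each of the others contains a creation that is not good. Thus
\[ m\le3+2n_1+2n_2+2\cE/R+5q . \]
For $m\ge6$, one of $n_1,n_2,\cE/R,q$ is at least $m/22$. Assume $K\theta_0\le1$ and take out the factor $(t/(\theta_0N))^q$. By Lemmas \ref{lem-basic} and \ref{lem-geom}, the remaining mass is at most
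\[ C_1^{m+1}\Big(R^{-m/44}+e^{-\beta Rm/44}+(K\theta_0)^{m/22}+e^{-\lambda\ell^3/2}\Big)+\ell^{C(m+1)}\eps^{m/26400}. \]
Choose $R$ large, then $\theta_0$ small, then $\eps$ small, and recall that $m<3\ell^2$. For $m<6$, Lemma \ref{lem-basic} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-emp}]
Parts (i) and (ii) follow by summing Propositions \ref{prop-dom} and \ref{prop-tail} over $q\le m$ and $m$.

For (iii) take a collision root with $k=1$. Histories with $q\ge1$ contribute $Ct/N$. If $q=0$ and the root collision is repeated, the root particle has a recollision. We claim that for each $m$ these histories have total weight at most $C_2^{m+1}\ell^C\eps$ under $M\dd\Sigma\dd\cW$, with $C_2$ independent of $R$. By Lemma \ref{lem-basic} we may assume $D\le\ell^3$.

Suppose that the first such recollision falls in wait number $j+1$. Integrating out this wait and all later steps costs $C^{m+1}$, as in Lemma \ref{lem-basic}. The weights of the first $j$ waits and creations, and the path of the copy up to the recollision, do not depend on the tangential velocity $\xi$ of the root particle. The recollision has lag at least $\min\{\tau_1,1/(4\ell)\}$, where $\tau_1$ is the length of the first wait if $j\ge1$, and $\tau_1=\infty$ if $j=0$. Lemma \ref{lem-plane} confines $\xi$ to an area of at most $\ell^C\cN(\nu)(\eps+\min\{1,\eps/\tau_1\})$. Since $\int_0^{\ell^3}\min\{1,\eps/\tau\}\dd\tau\le C\eps\ell$, integrating the remaining parameters and summing over $j$ proves the claim.

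Now fix $\gamma'\in(\gamma,1)$ and choose $B$ with $B^{1-\gamma'}\ge2C_2$. The contribution of $q=0$ is at most
\[ C\sum_m\big(C_2^{m+1}\ell^C\eps\big)^{\gamma'}B^{-m(1-\gamma')}\le C\eps^\gamma . \]

For (iv) we go through Definition \ref{def-sigma}. An initial overlap has probability $O(\eps)$. If the speed bound fails at $\sigma$, then an initial speed, or an outgoing speed of a collision before $\sigma$, is at least $\ell/2$. By (ii) this has probability at most $CNe^{-c\ell^2}$. The first condition in (b) fails with probability $O(\eps)$ by Lemma \ref{lem-int}. For the second, (i) and Jensen's inequality give $\E(\int_0^{t\wedge\sigma}\br v)^6\le Ct^6$.

On $\{\sigma>r\}$, the expected number of particles in slow encounter at time $r$ is at most $CN\delta^3\eps^{1.2}$. This follows from (i) for the old particles. The others have conditional density at most $2Ng_r$. Hence (c) fails with probability at most $CtN\delta^3\eps^{1.1}=C\eps^{0.04}t/N$.

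If (d) fails at $\sigma$, then by \eqref{eq-subadd} some collision before $\sigma$ has an ancestry of size at least $\ell^2/2-1$. Its cluster has $m\ge\ell^2/2-3$. By Propositions \ref{prop-dom} and \ref{prop-tail} this has probability at most $CNe^{-c\ell^2}$.
\end{proof}

\section{Convergence}\label{sec-conv}

We keep the setting of Theorem \ref{thm-emp}. The comparison of the two dynamics is stated in a conditional form, which is needed again in Section \ref{sec-sharp}.

\begin{prop}\label{prop-comp}
Let $0\le r\le t\le\theta_0N$, and let $\varphi$ be an $\cF_r$-measurable random function on $U\times\R^3$ with $|\varphi|\le1$. Then
\[ \big|\E\big[\one_{\sigma>r}\big(\varphi(z(t))-P_{r,t}\varphi(z(r))\big)\big]\big|\le C\big(\eps^\gamma+\omega(\eps)+t/N+\PP(\sigma\le t)\big). \]
\end{prop}
\begin{proof}
Let $\Delta_a$ be the $L^1(\mathrm d\nu\dd w)$ distance at time $a$ between the intensity \eqref{eq-int} and the idealised jump rate at $z(a)$. For $a<\sigma$, Lemma \ref{lem-shadow} gives $\Delta_a\le C\br{v(a)}(|\alpha_a-1|+\omega(\eps)+\Xi_a)$. By Theorem \ref{thm-emp}(ii),
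\begin{equation}\label{eq-recent}
\E\big[\one_{\sigma>a}\min\{1,\eps\ell/\tau_*(a)\}\big]\le\eps\ell+C\int_0^1\min\{1,\eps\ell/\tau\}\dd\tau\le C\eps\ell^2 .
\end{equation}
The other terms are bounded by the Cauchy--Schwarz inequality, Theorem \ref{thm-emp}(i) and Lemma \ref{lem-int}. We obtain
\begin{equation}\label{eq-Delta}
\E[\one_{\sigma>a}\Delta_a]\le C\big(\eps\ell^3+\omega(\eps)+a/N\big).
\end{equation}

Put $u_a=P_{a,t}\varphi$. Along free flights, $u_a$ is absolutely continuous and satisfies the backward equation
\[ (\partial_a+v\cdot\nabla_x)u_a=-\iint g_a(x,w)\big(u_a(x,v')-u_a(x,v)\big)[(v-w)\cdot\nu]_+\dd w\dd\nu . \]
Write the increment of $u_a(z(a))$ over $(r,t\wedge\sigma)$ as the integral of this derivative plus the sum of its jumps, and take expectations. The fresh jumps cancel the integral, up to an error rate $\Delta_a\osc u_a$. Each repeated collision contributes at most $\osc u_a$. The event $\{\sigma\le t\}$ costs at most $2\PP(\sigma\le t)$. By \eqref{eq-Delta}, Theorem \ref{thm-emp}(iii) and Proposition \ref{prop-mix}, the total error is at most
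\[ 2\PP(\sigma\le t)+C\int_r^te^{-c(t-a)}\big(\eps^\gamma+\omega(\eps)+t/N\big)\dd a .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\rho=\rho_0$ and $r=0$. Proposition \ref{prop-comp} and Theorem \ref{thm-emp}(iv) give \eqref{eq-rate} for $t\le\theta_0N$. For larger $t$ it holds because the left side is at most $2$. The maps $f_0\mapsto\hat f^N_t$ and $f_0\mapsto f_t$ are $L^1$ contractions, and Gaussian bounded densities are dense among probability densities. Hence \eqref{eq-rate} implies \eqref{eq-main}.
\end{proof}

\section{Optimality of the Time Scale}\label{sec-sharp}

Let $f_0$ and $g_0$ be as in Theorem \ref{thm-sharp}, and let $R_g$ be the largest speed in the support of $g_0$. The kernel \eqref{eq-carleman} is now a function $\Gamma(v,v')$, and $\Lambda(v):=\int\Gamma(v,v')\dd v'$ is comparable to $\br v$. By Proposition \ref{prop-mix}, $f_t$ converges exponentially to a unique stationary density $F$. By uniqueness, $F$ does not depend on $x$. It is also the unique stationary law of the velocity process, and is therefore radial. It satisfies $\int F(v)\Gamma(v,v')\dd v=\Lambda(v')F(v')$.

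We will see that the old particles have a velocity distribution proportional to $\Lambda F$. Collisions with them produce more fast tagged particles than $F$ can account for. To make this precise, put
\[ \mathcal J(\psi):=\iiint\psi(v,\nu,w)\,F(v)\,\Lambda(w)F(w)\,[(v-w)\cdot\nu]_+\dd\nu\dd w\dd v,\qquad Y(y):=\int_{|v|^2\ge y}\Lambda F\dd v . \]
The next lemma uses the spreading argument behind Gaussian lower bounds for the Boltzmann equation \cite{Ca,PW}.

\begin{lem}\label{lem-spread}
For every $\beta'$ we have $F\le C_{\beta'}e^{-\beta'|v|^2}$. There is no constant $C$ such that
\begin{equation}\label{eq-false}
\mathcal J(\one_{|v'|^2\ge y})\le C\,Y(y-R_g^2)\qquad\text{for all }y>0 .
\end{equation}
\end{lem}
\begin{proof}
For a bounded datum of compact support, Theorem \ref{thm-emp}(i) holds with any $\beta$. Let $N\to\infty$ at fixed $t$, and then $t\to\infty$. This gives the first claim.

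From any $v$, the jumps with $0\le v\cdot\nu\le R_g/4$ and $w\cdot\nu\le-R_g/2$ have positive rate, and they raise $|v|^2$ by at least $3R_g^2/16$. Hence $Y(y)>0$ for all $y$.

Let $|v|^2,|w|^2\ge y\ge1$. For fixed $\nu$ impose $\frac12|v|y^{-1/2}\le v\cdot\nu\le|v|y^{-1/2}$ and $w\cdot\nu\le-|w|(1-1/y)^{1/2}$. These conditions keep fractions at least $cy^{-1/2}$ and $cy^{-1}$ of the directions of $v$ and $w$. They imply $|v'|^2\ge2y-2$ and $(v-w)\cdot\nu\ge cy^{-1/2}\Lambda(v)$. As $F$ is radial,
\[ \mathcal J(\one_{|v'|^2\ge2y-2})\ge cy^{-2}Y(y)^2 . \]
With $y_j=2+R_g^2+2^j$, \eqref{eq-false} would give $\log Y(y_{j+1})\ge2\log Y(y_j)-C(j+1)$. Then $Y(y_j)\ge e^{-C2^j}$, contrary to the first claim.
\end{proof}

Suppose that Theorem \ref{thm-sharp} is false. Then there is a sequence $s\to0$, and for each $s$ there are arbitrarily large $N$, such that with $T=sN$
\begin{equation}\label{eq-hyp}
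\sup_{t\le T}\|\hat f^N_t-f_t\|_{L^1}=o(s).
\end{equation}
We will deduce \eqref{eq-false}. Take $\gamma=1/2$ and $\rho=\sqrt s$. Call a quantity \emph{negligible} if it tends to zero as $N\to\infty$, uniformly in $s$, in $t\le T$ and in the test functions bounded by one. We choose $N$ so large that the finitely many negligible bounds below are $O(s^3)$. In particular, Theorem \ref{thm-emp}(iv) gives
\begin{equation}\label{eq-s3}
\PP(\sigma\le T)=O(s^3),
\end{equation}
and the error in Proposition \ref{prop-comp} is $O(s)$.

\subsection{The Old Particles}
Let $Nh_t(z,\zeta)$ be the density of the expected number of old particles with $(z(t),\zeta_j(t))\in\mathrm dz\dd\zeta$, on $\{\sigma>t\}$. Let $h'_t$ be the contribution of the cases with $\tau_*(t)\ge\tau_0$ in which the cluster with root particle $j$ has $q\ge1$. Put $h''_t=h_t-h'_t$ and $G_t(\zeta)=\int h'_t\dd z$. By Propositions \ref{prop-dom} and \ref{prop-tail},
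\begin{equation}\label{eq-h}
h'_t\le CsM,\qquad h''_t\le CM .
\end{equation}
If $q=0$, then $j$ is among the last $3\ell^2$ distinct particles that were hit. With Theorem \ref{thm-emp}(ii) this gives $\|h''_t\|_{L^1}\le3\ell^2/N+C\tau_0$, which is negligible.

\begin{lem}\label{lem-fact}
Uniformly for $t\le T$,
\[ \|h'_t-F\otimes G_t\|_{L^1}=o(s),\qquad\Big\|\int_UG_t(y,\cdot)\dd y-\frac tN\Lambda F\Big\|_{L^1}=o(s). \]
\end{lem}
\begin{proof}
We may replace $h'_t$ by $h_t$. We may also assume $t\ge\ell$, since $\|h_t\|_{L^1}\le Ct/N$. Put $r=t-\ell$. For $|\Psi|\le1$ let $\varphi(z)=N^{-1}\sum_j\Psi(z,\tilde\zeta_j)$, where $j$ runs over the particles old at time $r$ and $\tilde\zeta_j$ is $\zeta_j(r)$ transported freely to time $t$. On $\{\sigma>r\}$ we have $|\varphi|\le N_r/N\le\kappa_r+|\alpha_r-1|\le C\sqrt s$.

The expected number of collisions in $[r,t]$ before $\sigma$ is $O(\ell)$. So \eqref{eq-s3} and Propositions \ref{prop-comp} and \ref{prop-mix} give
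\[ \int h_t\Psi=\E\Big[\one_{\sigma>r}\int F\varphi\dd z\Big]+O(s^{3/2}). \]
The expectation is unchanged if $\Psi$ is replaced by $\int F\Psi\dd z$. This proves the first claim.

An old particle keeps the outgoing velocity of its fresh collision until it is hit again. The expected number of repeated collisions before $T\wedge\sigma$ is $O(sT)$. The law of $z(a)$ on $\{\sigma>a\}$ is within $O(s+e^{-ca})$ of $F$ in $L^1$, and has a Gaussian bound. By \eqref{eq-Delta}, the incoming data of the fresh collisions before $t\wedge\sigma$ therefore have expected density $tF(v)g_0(w)[(v-w)\cdot\nu]_+$, up to $o(T)$ in $L^1$. Under the weight $[(v-w)\cdot\nu]_+\dd\nu$, both $v'$ and $w'$ are uniform on the sphere with diameter $[v,w]$. So the resulting density of $w'$ equals that of $v'$, which is $t\Lambda F$.
\end{proof}

\subsection{The Repeated Collisions}
Fix a measurable $\psi(v,\nu,w)$ with $0\le\psi\le1$. Define
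\[ \Theta(z,\zeta):=e^{-\Lambda(v)\tau}\psi(v,\nu,w),\qquad X_t:=\sum_{j\text{ old}}\Theta(z(t),\zeta_j(t)), \]
where $\tau>0$ and $\nu$ are the time and normal of the first future contact of the two spheres under free flight. If there is no contact, $\Theta=0$. We use the coordinates
\begin{equation}\label{eq-coord}
\zeta=(x+\eps\nu+\tau(v-w),w),\qquad N\dd\zeta=[(v-w)\cdot\nu]_+\dd\tau\dd\nu\dd w .
\end{equation}
For almost all $(v,\tau,\nu,w)$, the contact they describe is the first one once $\eps$ is small. Sums over collisions below run over $t_i<T\wedge\sigma$.

\begin{lem}\label{lem-two}
We have $\E[\one_{\sigma>t}\br{v(t)}X_t]\le Cs$ for $t\le T$, and $\E\sum_iX_{t_i}\le CT$. Moreover
\[ \E\sum_{i\text{ repeated}}\ \sum_j\big(\Theta(z(t_i-),\zeta_j(t_i))+\Theta(z(t_i),\zeta_j(t_i))\big)\le Cs^2T , \]
where $j$ runs over the old particles other than the colliding one. The contribution of the colliding particle to $T^{-1}\E\sum_iX_{t_i}$ is negligible.
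\end{lem}
\begin{proof}
The last claim follows from Theorem \ref{thm-emp}(ii) and dominated convergence. Indeed, for almost all outgoing data the time of the first future contact tends to infinity as $\eps\to0$.

For the other claims use Proposition \ref{prop-dom}, with $k=1$ at a fixed time and with $k=2$ at a collision root. Describe the particle $j$ by \eqref{eq-coord}. Since $\Lambda(v)\ge c\br v$, the weight of the root is then bounded by a finite measure which does not depend on $\eps$, also after multiplication by $\br v$. Proposition \ref{prop-tail} gives the bound $CT$. In the two remaining estimates every root particle has a further collision in the history. If the next collision of each is a trigger, then $q\ge k$, and we obtain $Cs^k$.

It remains to show that the histories in which the next collision of a root particle is a recollision have negligible weight. By Proposition \ref{prop-tail} and Lemma \ref{lem-basic} we may fix $m$ and assume $D\le\ell^3$. The line of particle $j$ passes through $x+\tau v+\eps\nu$ at time $t+\tau$, whatever its tangential velocity is. The values $\tau<\tau_0$ have negligible weight. For $\tau\ge\tau_0$, the argument for one returning creation in Lemma \ref{lem-geom} applies to this tangential velocity and gives the bound $\ell^{C(m+1)}\eps^{0.01}$.

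The same argument applies to the colliding particle if its recollision has lag at least $\tau_0$. A smaller lag requires that the first wait is shorter than $\tau_0$, or that particle $j$ is near the copy at the root. Both events have negligible weight.
\end{proof}

\begin{prop}\label{prop-rep}
With $\psi$ evaluated at the incoming data,
\[ \E\sum_{i\text{ repeated}}\psi=\frac{sT}2\,\mathcal J(\psi)+o(sT). \]
\end{prop}
\begin{proof}
Between collisions $\dot X=\Lambda(v)X$, and $X_0=0$. Hence
\[ X_{(T\wedge\sigma)-}=\int_0^{T\wedge\sigma}\Lambda X_t\dd t+\sum_i(X_{t_i}-X_{t_i-}). \]
The left side has expectation at most $N\PP(\sigma\le T)+Cs=o(sT)$. At a repeated collision the colliding particle contributes exactly $\psi$ to $X_{t_i-}$. All other contributions of repeated collisions are $o(sT)$ by Lemma \ref{lem-two}. Therefore
\begin{equation}\label{eq-dynkin}
\E\sum_{\rm repeated}\psi=\E\sum_{\rm fresh}X_{t_i}+\E\int_0^{T\wedge\sigma}(\Lambda-\hat\Lambda_t)X_t\dd t+o(sT).
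\end{equation}
If $\tau_*(t)\ge\tau_0$, then $\Xi_t\le2\sqrt s$ and $|\Lambda-\hat\Lambda_t|\le C\sqrt s\br v$. These times contribute $O(s^{3/2}T)$ to the integral. At the other times $X_t$ is at most twice its value just after the last collision, so they contribute $O(\ell\tau_0T)$.

To evaluate the sum over fresh collisions put
\[ \mathcal H(h):=N\int h(x,v,\zeta)\,\Gamma(v,v')\,\Theta(x,v',\zeta)\dd v'\dd x\dd v\dd\zeta . \]
Define $\bar{\mathcal H}$ likewise, with the kernel $\bar\Gamma$ obtained from \eqref{eq-carleman} by replacing $\cR_t$ with $e^{-\beta p^2}$. We claim that, uniformly in $\eps$ and $\psi$,
\begin{equation}\label{eq-ui}
\bar{\mathcal H}(|h|)\to0\qquad\text{if }|h|\le CM\text{ and }\|h\|_{L^1}\to0 .
\end{equation}
In the coordinates \eqref{eq-coord}, with $v'$ in place of $v$, the integrand has an integrable majorant independent of $\eps$. So we may restrict to the region where $|v|,|v'|,|w|,\tau,1/\tau$ and $1/|v-v'|$ are at most a large $L$. There the substitution $v'\mapsto x+\eps\nu+\tau(v'-w)$ bounds the integral by $C_L\|h\|_{L^1}$. This proves \eqref{eq-ui}.

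The true kernel of the fresh jumps is at most $C\bar\Gamma$, so the contribution of $h''_t$ is negligible by \eqref{eq-ui}. When $\tau_*(t)\ge\tau_0$, \eqref{eq-shadow} shows that the true kernel differs from $\Gamma$ by at most $C\sqrt s\,\cN\bar\Gamma$, with $\cN$ evaluated at the normal of the jump. By \eqref{eq-h} and $\int\cN\le C$, this difference contributes $O(s^{3/2})$ per unit time. Using also Lemma \ref{lem-fact}, and \eqref{eq-ui} for $(h'_t-F\otimes G_t)/s$, we find
\[ \E\sum_{\rm fresh}X_{t_i}=\int_0^T\mathcal H(h'_t)\dd t+o(sT)=\int_0^T\mathcal H(F\otimes G_t)\dd t+o(sT). \]
Now $\int F\Gamma\dd v=\Lambda F$. Moreover, for almost all $(v',w)$, the integral $N\int\Theta(x,v',\zeta)\dd x$ converges to $\Lambda(v')^{-1}\int\psi\,[(v'-w)\cdot\nu]_+\dd\nu$, and it never exceeds this limit. With $G_t\le Cse^{-\beta|w|^2}$ and Lemma \ref{lem-fact} we obtain $\mathcal H(F\otimes G_t)=(t/N)\mathcal J(\psi)+o(s)$. Integrate over $t$ and insert the result in \eqref{eq-dynkin}.
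\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Fix $y>0$. Put $\varphi=\one_{|v|^2\ge y}$ and $\eta=\br v\one_{y-R_g^2\le|v|^2<y}$. In this proof the $o$-terms may depend on $y$, but the constants $C$ do not. The sum $\sum_i(\varphi(v_i)-\varphi(v_{i-1}))$ telescopes and is at most $1$. By Proposition \ref{prop-rep}, the repeated collisions contribute to its expectation at least
\[ \frac{sT}2\big(\mathcal J(\one_{|v'|^2\ge y})-CY(y)\big)-o(sT). \]

A fresh collision raises $|v|^2$ by at most $R_g^2$, so it can increase $\varphi$ only if $\eta(v)\ne0$. By Lemma \ref{lem-shadow}, the fresh collisions contribute at least
\[ \int_0^T\E\big[\one_{\sigma>t}\big(\mathcal L\varphi(v(t))-C\,\Xi_t\,\eta(v(t))\big)\big]\dd t-o(sT), \]
where $\mathcal L\varphi(v)=\int\Gamma(v,v')(\varphi(v')-\varphi(v))\dd v'$. This function is bounded, because $1-\varphi$ has bounded support and $\Gamma\le C/|v-v'|$. Also $\int F\mathcal L\varphi=0$. By \eqref{eq-hyp}, \eqref{eq-s3} and the exponential convergence of $f_t$, the term with $\mathcal L\varphi$ is $o(sT)$.

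In the other term the times $t\le\ell$ are negligible. For $t\ge\ell$, \eqref{eq-recent} allows us to replace $\Xi_t$ by $\eps^2\int_0^{t-\ell}\br v$. On $\{\sigma>t-\ell\}$ this variable is at most $\sqrt s$, and its integral over that event is at most $Cs$. It is $\cF_{t-\ell}$-measurable, so Propositions \ref{prop-comp} and \ref{prop-mix} give
\[ \E[\one_{\sigma>t}\Xi_t\,\eta(v(t))]\le Cs\int F\eta\dd v+o(s)\le Cs\,Y(y-R_g^2)+o(s). \]
Add the contributions, divide by $sT$ and let $s\to0$. The result is \eqref{eq-false}, which Lemma \ref{lem-spread} excludes.
\end{proof}

\section{Auxiliary Results}\label{sec-aux}

\begin{lem}\label{lem-plane}
Let $\cN(\nu):=\#\{l\in\mathbb Z^3:|l|\le\eps^{-1/2},\ |l\cdot\nu|\le4\eps\}$. Then $\int_{\Sp}\cN\dd\nu\le C$. Let $y:[\tau_1,\tau_2]\to U$ be Lipschitz, with $\tau_1>0$ and $|\dot y|\le\ell$. Let $\Pi$ be an affine plane with normal $\nu$, and let $L\ge1$. The set of $w\in\Pi$ with $|w|\le L$ and $|y(\tau)-\tau w|\le\eps$ for some $\tau$ has area at most
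\[ CL^3\cN(\nu)\Big(\frac{\eps\ell}{\tau_1}+\eps^3+\eps^2\int_{\tau_1}^{\tau_2}\br{\dot y}\dd\tau\Big). \]
\end{lem}
\begin{proof}
We have $\int\cN\le4\pi+C\sum_{0<|l|\le\eps^{-1/2}}\eps/|l|\le C$. For the area bound we may assume $\tau_1\ge\eps$, as it is trivial otherwise. Cut $[\tau_1,\tau_2]$ into intervals on which $\int(L+|\dot y|)=\eps$, and at most one shorter interval.

If contact occurs in an interval with right end $\tau$, then $\tau w$ is within $2\eps$ of a point of $y(\tau)+\mathbb Z^3$. Each such point accounts for an area of at most $4\pi\eps^2/\tau^2$. The relevant points lie in a cylinder with axis $\nu$, height $4\eps$ and radius $L\tau+2\eps$. Cut it into $C(1+\eps L^2\tau^2)$ pieces of diameter at most $\eps^{-1/2}$. By taking differences, each piece contains at most $\cN(\nu)$ of the points. The interval thus contributes at most $CL^2\cN(\nu)\,\eps\,h(\tau)$, where $h(\tau)=\eps\tau^{-2}+\eps^2$. Since $h$ decreases, the sum of $\eps h(\tau)$ over the intervals is at most $\eps h(\tau_1)+\int(L+|\dot y|)h\dd\tau$. This gives the claim.
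\end{proof}

The next lemma is a virial estimate of interaction Morawetz type. Related estimates are given for hard spheres in \cite{De} and for kinetic equations in \cite{Mo}.

\begin{lem}\label{lem-virial}
Let a tagged particle and at most $3\ell^2$ background particles evolve for a time $\tau$, with finitely many binary collisions and speeds at most $\ell$. Suppose that slow encounters take a time of at most $\eps^{0.1}$. Then the times at which some particle is near the tagged particle have measure at most $2\eps^{0.1}(1+\tau)$.
\end{lem}
\begin{proof}
Multiply $(\delta^2+|x|^2)^{1/2}$ by a fixed smooth radial cut-off to obtain an even function $\phi$ on $U$ which agrees with it for $|x|\le1/4$. Then $|\nabla\phi|\le C$ and $\nabla^2\phi\ge(c\delta^{-1}\one_{|x|\le\delta}-C)\,\mathrm{Id}$. Give the tagged particle the index $0$, and let $I=\sum_{i<j}\phi(x_i-x_j)$, summed over all pairs. Then $|\dot I|\le C\ell^5$.

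At a collision with $x_j=x_0+\eps\nu$ and momentum transfer $p>0$, the jump of $\dot I$ is
\[ p\,\nu\cdot\Big(2\nabla\phi(\eps\nu)+\sum_{i\ne0,j}\big(\nabla\phi(x_j-x_i)-\nabla\phi(x_0-x_i)\big)\Big)\ge p\,\eps\,(\delta^{-1}-C\ell^2)\ge0 . \]
Between collisions $\ddot I\ge-C\ell^6$. If some near particle has relative speed above $\eps^{0.4}$, then even $\ddot I\ge c\eps^{0.8}/\delta-C\ell^6$. Integrating, we see that these times have measure at most $C\ell^6\eps^{0.18}(1+\tau)$. Adding the slow encounters finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bounded}]
As in \cite{MS}, we use a lower bound on collision trees. Fix $T$ and a Borel version of $g_0$ with $g_0\le\bar g$. A tree $\Phi=(z_0,(t_i,\nu_i,w_i)_{i\le n})$ determines a tagged path on $[0,T]$ which does not depend on $\eps$. For $\eps\ge0$ put
\begin{gather*}
\Pi^\eps=f_0(z_0)\prod_{i\le n}g_{t_i}(x(t_i)+\eps\nu_i,w_i)[(v_{i-1}-w_i)\cdot\nu_i]_+,\\
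L^\eps=\int_0^T\!\!\iint g_t(x(t)+\eps\nu,w)[(v(t)-w)\cdot\nu]_+\dd w\dd\nu\dd t .
\end{gather*}
Since the idealised process does not explode, $\Pi^0e^{-L^0}$ is a probability density on trees.

The tagged path does not depend on the tangential part $\xi_i$ of $w_i$. Consider the $\xi_i$ for which the path of particle $i$, drawn with $\eps=0$, meets the tagged path at a time other than $t_i$. They lie on countably many rectifiable curves, and so form a null set. For almost every non-grazing $\Phi$ and all small $\eps$, each particle therefore touches the tagged particle only at its own collision. Near $t_i$ this holds because both move freely, and elsewhere it follows by compactness.

For such $\Phi$, the event that there is no initial overlap and that the collisions are exactly these $n$ fresh ones has density
\[ \hat P^N=\frac{N!}{(N-n)!\,N^n}\,(1-\kappa_T)^{N-n}\,\Pi^\eps,\qquad N\kappa_T\le C\eps+L^\eps , \]
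by \eqref{eq-flux}. For fixed $\Phi$, $L^\eps$ is bounded. Translations are continuous in $L^1(U)$, so $\Pi^\eps\to\Pi^0$ and $L^\eps\to L^0$ in measure as functions of $x_0$. By dominated convergence, $\int[\Pi^0e^{-L^0}-\hat P^N]_+\dd\Phi\to0$. The laws of the two tagged paths are probability measures, so their total variation distance tends to zero. This implies \eqref{eq-main}.
\end{proof}

\end{document}
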